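\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sts}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pl}{\pi^{\mathrm{left}}}
\newcommand{\pr}{\pi^{\mathrm{right}}}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\dec}{dec}

\title{Toppling on permutations with any number of extra chips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ayyer and B\'enyi showed that when one extra labeled chip is added to a permutation, the number of configurations that topple to the identity, or to any other possible outcome, is half of a poly-Bernoulli number. We allow any number of extra chips on arbitrary sites. The outcome is then random, and the problem splits in two. For every placement of the extra chips and every permutation, we give a closed formula for the number of configurations that reach this permutation with probability one. For two extra chips, we show that the configurations that reach the identity with positive probability are described by an explicit union of Bruhat intervals. Recognizing them is NP-complete, even when both extra chips lie on the middle site. The recognition problem is also NP-complete for every larger fixed number of extra chips.
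\end{abstract}

\maketitle

\section{Introduction}

In labeled chip-firing on the line, two chips that share a site may be separated, the smaller moving left and the larger moving right. Hopkins, McConville and Propp~\cite{HMP} proved that an even number of chips placed on one site always ends in increasing order. Klivans and Liscio~\cite{KL} explained this by a grid structure in the last moves of the process. Galashin, Hopkins, McConville and Postnikov~\cite{GHMP} extended the process to root systems and asked which initial configurations have a unique outcome.

The enumerative study of initial configurations began with Ayyer, Hathcock and Tetali~\cite{AHT}, who laid out a permutation on consecutive sites and added one chip in the middle. Ayyer and B\'enyi~\cite{AB} allowed the extra chip to lie on any site $p$ of the $n$ sites. They proved that exactly $B_{n-p+1,p}/2$ configurations get sorted, where $B_{i,j}$ is a poly-Bernoulli number. They also showed that every possible outcome is reached from $B_{i,j}/2$ configurations, where $i$ and $j$ are record statistics of the outcome. Both papers rely on the fact that with one extra chip no site ever holds three chips, so that the outcome is deterministic.

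Here we remove the restriction to one extra chip. The outcome may then depend on the choices made, so a configuration can be asked to sort either for all choices or for some choice. We treat both questions.

Our first results concern all choices. For any number of extra chips on any sites, and for any permutation $\pi$, we count the configurations whose only outcome is $\pi$. The answer is a single sum of products of finite differences of two explicit polynomials. For one extra chip it reduces to the two formulas of~\cite{AB} above.

Our second results concern some choice. For two extra chips we characterize the configurations that can be sorted. We then show that recognizing them is NP-complete, already when a second extra chip is added to the middle site in the model of~\cite{AHT}. For every larger fixed number of extra chips the problem is NP-complete as well. Thus, unless $\mathrm{P}=\mathrm{NP}$, one extra chip is exactly the range in which an efficient criterion exists. By comparison, reachability in unlabeled chip-firing can be decided in polynomial time on all Eulerian digraphs~\cite{HKT}.

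Section~\ref{sec:model} describes the model and states the results. Section~\ref{sec:background} collects the facts on rook numbers and the Bruhat order that we use. The enumeration is proved in Section~\ref{sec:sure}, and the results on sorting for some choice are proved in Section~\ref{sec:weak}.

\section{The toppling model}\label{sec:model}

All intervals are intervals of integers, and $[N]=[1,N]$. A \emph{configuration} is a map $C\colon[N]\to\mathbb Z$, where $C(i)$ is the site of chip $i$. Its \emph{shape} is the function $c$ giving the number of chips on each site. We write $\mathcal S(c)$ for the set of configurations of shape $c$, and $c!=\prod_x c(x)!$. The indicator functions of an interval $I$ and of a site $x$ are $\one_I$ and $\delta_x$. A \emph{reading} of $C$ is a list of its chips from left to right, with the chips of each site in any order.

A shape is \emph{solid} if its occupied sites form an interval. If this interval has $n$ sites, we say that there are $k=N-n$ \emph{extra chips}. The configurations studied in~\cite{AB} are those of shape $\one_{[1,n]}+\delta_p$.

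A \emph{toppling} at $x$ selects two chips $\alpha<\beta$ on $x$ and sends $\alpha$ to $x-1$ and $\beta$ to $x+1$. A \emph{run} is a sequence of topplings. It is \emph{complete} if it ends with at most one chip on each site, and the final reading is then its \emph{outcome}. In~\cite{AHT,AB} the sites and chips are selected at random, so that each complete run has positive probability. The rule is invariant under reflecting the line and reversing the order of the labels; we refer to this as symmetry. We use the following classical fact about unlabeled chips.

\begin{proposition}[{\cite{BLS}; see also \cite[Section 2]{HMP}}]\label{prop:abelian}
There is no infinite run. The final shape of a complete run, and its number of topplings at each site, depend only on the initial shape.
\end{proposition}

\begin{definition}
A configuration \emph{topples to} $\pi\in S_N$ if every complete run from it has outcome $\pi$. It is \emph{toppleable} if it topples to the identity. It is \emph{weakly toppleable} if some complete run from it has the identity as its outcome.
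\end{definition}

With one extra chip the outcome is unique~\cite[Proposition 2.1]{AB}, so both notions agree with toppleability in the sense of~\cite{AB}.

Fix a solid shape $c$ with $N$ chips, at least one of them extra. Define integers $L,p,h,s$ by
\begin{equation}\label{eq:param}
\sum_x x\,c(x)-\binom N2=NL+p,\quad 0\le p<N,\qquad h=N-p,\qquad s=L+p.
\end{equation}
If $c=\one_{[1,n]}+\delta_{p_1}+\dots+\delta_{p_k}$, then $p$ is the residue of $p_1+\dots+p_k+\binom k2$ modulo $n+k$. List the occupied sites with multiplicity as $x_1\le\dots\le x_N$. Choose any $\ell\in[0,N]$ such that $x_t\le s$ for $t\le \ell$ and $x_t\ge s$ for $t>\ell$. Put $e_t=x_t-L-t$ and
\[
F(z)=\prod_{t\le \ell}(z+1+e_t),\qquad G(z)=\prod_{t>\ell}(z-e_t).
\]
With $\Delta P(z)=P(z+1)-P(z)$, define for polynomials $P,R$ the finite sum
\[
\langle P,R\rangle_r=\sum_{m\ge\max(0,-r)}\Delta^mP(0)\,\Delta^{m+r}R(0).
\]

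\begin{theorem}\label{thm:count}
If $p=0$, no configuration in $\mathcal S(c)$ is toppleable. If $p>0$, the number of toppleable configurations in $\mathcal S(c)$ is $\langle F,G\rangle_{p-\ell}/c!$.
\end{theorem}

The poly-Bernoulli numbers are $B_{i,j}=\langle(z+1)^j,(z+1)^i\rangle_0$; see Section~\ref{sec:background}. For $c=\one_{[1,n]}+\delta_p$ we have $L=0$ and may take $\ell=p$. Then $F=(z+1)^p$ and $G=(z+1)^{n-p+1}$, and we recover \cite[Theorem 2.4]{AB}. For another example, put two chips on each of the sites $1,2,3$. Then $L=-1$ and $p=3$, and $\ell=3$ gives $F=G=(z+1)^2(z+2)$. Hence $(2^2+10^2+14^2+6^2)/8=42$ of the $90$ configurations are toppleable.

We turn to other outcomes. The \emph{core} of $c$ is the shape
\[
d=\one_{[L+1,L+N-1]}+\delta_s.
\]
For $\pi\in S_N$, write $\pl=\pi_1\cdots\pi_h$ and $\pr=\pi_{h+1}\cdots\pi_N$.

\begin{definition}
Let $p>0$. A permutation $\pi\in S_N$ is \emph{admissible} for $c$ if
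\begin{enumerate}
\item $\pl$ is a permutation of $[h]$;
\item $\pl$ is increasing, or $c(x)=d(x)$ for all $x>s$;
\item $\pr$ is increasing, or $c(x)=d(x)$ for all $x<s$.
\end{enumerate}
\end{definition}

The next theorem contains Theorem~\ref{thm:count}. For one extra chip it gives \cite[Theorems 2.10 and 2.12]{AB}.

\begin{theorem}\label{thm:resultant}
If $p=0$, or if $\pi$ is not admissible, no configuration in $\mathcal S(c)$ topples to $\pi$. Otherwise, let $i$ be the number of left-to-right maxima of $\pl$, and let $j$ be the number of right-to-left minima of $\pr$. The number of configurations in $\mathcal S(c)$ that topple to $\pi$ is
\[
\frac1{c!}\left\langle \frac{F(z)}{(z+1)^{p-j}},\ \frac{G(z)}{(z+1)^{h-i}}\right\rangle_{p-\ell},
\]
where both quotients are polynomials.
\end{theorem}

Up to symmetry, the shapes with two extra chips are
\begin{equation}\label{eq:two}
c=\one_{[1,n]}+\delta_q+\delta_{q'},\qquad 1\le q\le q',\quad q+q'\le n+1.
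\end{equation}
Here $p=0$ exactly when $q+q'=n+1$. In the other cases we obtain a binomial transform of every second poly-Bernoulli number in a row. Table~\ref{tab:two} gives some values.

\begin{corollary}\label{cor:two}
In \eqref{eq:two}, suppose that $q+q'\le n$, so that $h=n+1-q-q'$. Then $\pi$ is admissible if and only if it fixes $h+1,\dots,N$. If moreover $\pl$ has $i$ left-to-right maxima, the number of configurations that topple to $\pi$ is
\[
\frac1{c!}\sum_{r=0}^{q}(-1)^r\binom qr B_{i,\,q+q'+1-2r}.
\]
\end{corollary}

\begin{table}[ht]
\begin{tabular}{c|cccccc}
$n\backslash q$&1&2&3&4&5&6\\\hline
2&1&1\\
3&7&0&7\\
4&37&3&3&37\\
5&175&61&0&61&175\\
6&781&711&9&9&711&781
\end{tabular}
\smallskip
\caption{The number of toppleable configurations of shape $\one_{[1,n]}+2\delta_q$.}
\label{tab:two}
\end{table}

To describe weak toppleability we need one more notion.

\begin{definition}
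A \emph{$q$-peeling} of an interval $J$ is a sequence of disjoint pairs $(a_1,b_1),\dots,(a_q,b_q)$ in $J$, with $a_t<b_t$, such that for each $t$ exactly one integer strictly between $a_t$ and $b_t$ does not belong to an earlier pair. Its \emph{word} is $b_1\cdots b_q\,\nu\,a_q\cdots a_1$, where $\nu$ lists the other elements of $J$ in increasing order.
\end{definition}

For example, the $1$-peelings of $[4]$ are $(1,3)$ and $(2,4)$, with words $3241$ and $4132$.

\begin{theorem}\label{thm:peel}
Let $c$ be as in \eqref{eq:two}, and put $r=n+1-q-q'$. A configuration in $\mathcal S(c)$ with reading $\sigma$ is weakly toppleable if and only if $\sigma$ is at most the concatenation $w\,1\,2\cdots r$ in the Bruhat order, where $w$ is the word of some $q$-peeling of $[r+1,n+2]$.
\end{theorem}

\begin{theorem}\label{thm:hard}
For each fixed $k\ge2$, it is NP-complete to decide whether a configuration of solid shape with $k$ extra chips is weakly toppleable. For $k=2$ this holds even if both extra chips lie on the middle site.
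\end{theorem}

In particular, unless $\mathrm P=\mathrm{NP}$, the probability of sorting cannot be approximated within any multiplicative factor in polynomial time. For $k\ge3$ our hard instances have extra chips on several sites, and we do not know whether one site suffices. The theorem concerns recognition; we leave the enumeration of weakly toppleable configurations open.

\section{Rook numbers and the Bruhat order}\label{sec:background}

\subsection{Rook numbers}
We use the factorization theorem of Goldman, Joichi and White in the following form.

\begin{theorem}[\cite{GJW}]\label{thm:GJW}
Let $E_1\subseteq\dots\subseteq E_\ell$ be finite sets. Let $\rho_m$ be the number of ways to select all but $m$ of the indices $t$ and to assign to them distinct elements, the one for $t$ taken from $E_t$. Then
\[
P(z):=\prod_{t=1}^{\ell}\bigl(z+|E_t|-t+1\bigr)=\sum_m\rho_m\,z(z-1)\cdots(z-m+1).
\]
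Equivalently, $m!\,\rho_m=\Delta^mP(0)$.
\end{theorem}

The poly-Bernoulli numbers were introduced by Kaneko~\cite{Kaneko}. They satisfy
\[
B_{i,j}=\sum_{m\ge0}(m!)^2\sts{i+1}{m+1}\sts{j+1}{m+1},
\]
where the braces denote Stirling numbers of the second kind; see \cite[Section 3]{AB}. The value of $\Delta^m(z+1)^i$ at $0$ is $m!\sts{i+1}{m+1}$, so $B_{i,j}=\langle(z+1)^j,(z+1)^i\rangle_0$.

\subsection{The Bruhat order}
For a permutation $\sigma$ of an interval, written as a word, put
\[
H_\sigma(t,y)=\#\{r\le t:\sigma_r>y\}.
\]
The \emph{Bruhat order} is given by $\sigma\le w$ if and only if $H_\sigma(t,y)\le H_w(t,y)$ for all $t,y$. Its least element is the increasing word.

For sets of equal size, write $S\preceq S'$ if the $r$th smallest element of $S$ is at most that of $S'$ for every $r$. Equivalently, some bijection $S\to S'$ weakly increases every element. The inequalities for a fixed $t$ say that $\{\sigma_1,\dots,\sigma_t\}\preceq\{w_1,\dots,w_t\}$. This is equivalent to the reverse relation between the sets of remaining letters.

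For an interval $I$ of positions, let $\inc_I$ and $\dec_I$ rearrange the letters in those positions in increasing and decreasing order. These are the standard sorting operators of the $0$-Hecke monoid; see, for example, \cite{HST}. The next lemma is well known, and its first part is due to Bj\"orner and Brenti~\cite{BB}.

\begin{lemma}\label{lem:bruhat}
\leavevmode
\begin{enumerate}
\item To verify $\sigma\le w$, it suffices to check the positions $t$ with $\sigma_t>\sigma_{t+1}$.
\item If $\tau$ agrees with $\sigma$ outside $I$ and $\tau\le w$, then $\sigma\le\dec_Iw$.
\item If $\sigma\le\dec_Iw$, then $\inc_I\sigma\le w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $y$ and let $I=[t_0+1,t_1]$. A rearrangement within $I$ changes $H(t)=H(t,y)$ only for $t_0<t<t_1$. Since $H$ has increments $0$ and $1$, we have
\begin{equation}\label{eq:interp}
\max\bigl(H(t_0),\,H(t_1)-t_1+t\bigr)\le H(t)\le\min\bigl(H(t_1),\,H(t_0)+t-t_0\bigr)
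\end{equation}
for $t_0\le t\le t_1$. The lower bound is attained when the word increases on $I$, and the upper bound when it decreases on $I$. Both bounds are monotone in $H(t_0)$ and $H(t_1)$. This gives (2) and (3). Taking for $I$ each maximal increasing segment of $\sigma$ gives (1).
\end{proof}

\section{Toppleable configurations and resultant permutations}\label{sec:sure}

Throughout this section, $c$ is a solid shape with at least one extra chip, and $d$ is its core. Two consecutive topplings at sites at distance at least two can be exchanged without changing their effect. By a \emph{rearrangement} of a run we mean a sequence of such exchanges. It preserves the relative order of topplings at equal or adjacent sites.

The first lemma says that every complete run is equivalent to one that passes through the core. For an even number of chips on one site, this is the grid structure of Klivans and Liscio~\cite[Section 2]{KL}.

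\begin{lemma}\label{lem:prelude}
Every complete run from shape $c$ can be rearranged to begin with a run from shape $c$ to shape $d$.
\end{lemma}

\begin{proof}
We keep an initial part of the run, at first the whole run, and shorten it repeatedly. Suppose that it ends with an empty site $x$ having chips on both sides. Then $x$ has toppled in it. Otherwise $x$ would have been empty throughout and no chip would have crossed it, so $c$ would not be solid. The last toppling at $x$ in the initial part found exactly two chips there, and neither neighbor toppled afterwards. Move this toppling to the end of the initial part, and shorten the initial part by one.

Eventually the initial part ends in a solid shape $d'$, and each later toppling occurs at a site with exactly two chips. Such a toppling preserves the property that some interval $I$ holds at least $|I|+2$ chips. Indeed, $I$ loses no chips unless an endpoint topples. In that case $|I|\ge2$, and deleting the endpoint gives an interval with the same property. The final shape does not have this property, so $d'$ has at most one extra chip.

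Thus $d'=\one_{[L'+1,L'+N-1]}+\delta_{L'+p'}$ with $0\le p'<N$, and $\sum_x x\,d'(x)=NL'+p'+\binom N2$. Topplings preserve this sum, so \eqref{eq:param} gives $d'=d$.
\end{proof}

Call a run from shape $c$ to shape $d$ a \emph{prelude}, and let $f(x)$ be its number of topplings at $x$. Then
\begin{equation}\label{eq:laplace}
d(x)=c(x)+f(x-1)-2f(x)+f(x+1).
\end{equation}
This determines the finitely supported function $f$, so $f$ is the same for all preludes. Once a site has toppled, there are chips on both sides of it forever. Since $d$ is solid, it follows that
\begin{equation}\label{eq:support}
f(x)>0\quad\Longrightarrow\quad d(x)\ge1.
\end{equation}
Similarly, every site occupied in $c$ is occupied in $d$.

It is observed in~\cite{HMP} that, among an odd number of chips on one site, any one can be left unmoved. The same holds in every prelude.

\begin{lemma}\label{lem:hold}
Given an initial part of a prelude and any chip, the prelude can be finished without moving that chip again.
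\end{lemma}

\begin{proof}
Let $c'$ be the current shape and let $v(x)\ge0$ be the number of topplings still due at $x$. If $v\ne0$, take a maximal interval $I$ on which $v>0$. Summing the analogue of \eqref{eq:laplace} over $I$ and using \eqref{eq:support}, we get
\[
\sum_{x\in I}c'(x)=\sum_{x\in I}d(x)+v(\min I)+v(\max I)\ge|I|+2.
\]
So some site of $I$ holds two chips other than the given one. Topple them and repeat.
\end{proof}

Assume that $p>0$ and that $\pl$ is a permutation of $[h]$. Call the chips in $\pl$ \emph{small} and the others \emph{large}. Call a chip \emph{free} if it is a left-to-right maximum of $\pl$ or a right-to-left minimum of $\pr$, and \emph{pinned} otherwise. Consider the conditions
\begin{equation}\label{eq:cond}
\begin{aligned}
C(\pi_r)&\le s+r-1 &&(1\le r\le h),\\
C(\pi_r)&\ge s+r-N &&(h<r\le N),
\end{aligned}
\qquad\text{with equality if $\pi_r$ is pinned.}
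\end{equation}
The next lemma is an explicit form of \cite[Theorem 4.2 and Section 5]{AB}. We include a short proof.

\begin{lemma}\label{lem:one}
Let $p>0$. A configuration $C\in\mathcal S(d)$ topples to $\pi$ if and only if $\pl$ is a permutation of $[h]$ and \eqref{eq:cond} holds.
\end{lemma}

\begin{proof}
Translate so that $L=0$ and $s=p$. There is one extra chip, so the outcome $\tau$ is unique and we may choose the run. Topple the sites $p,p-1,\dots,1$ in turn. This moves the least chip on the sites $\le p$ to site $0$. It leaves one chip on each site of $[2,N-1]$ and an additional chip on $p+1$. After $h$ such sweeps the run is complete. Hence, for $r\le h$,
\begin{equation}\label{eq:min}
\tau_r=\min\bigl(\{\alpha:C(\alpha)\le p+r-1\}\setminus\{\tau_1,\dots,\tau_{r-1}\}\bigr).
\end{equation}
This set has $p+1$ elements, so $\tau_r\le N-p=h$.

Suppose that $\tau_1\cdots\tau_h=\pl$. Then $C(\pi_r)\le p+r-1$ for $r\le h$. Let $\pi_t$ be a free small chip, followed by the pinned small chips $\pi_{t+1},\dots,\pi_{t'}$. These are less than $\pi_t$, so by \eqref{eq:min} they start on sites $\ge p+t$. Each such site holds at most one chip. Induction on $r$ therefore gives $C(\pi_r)=p+r-1$ for $t<r\le t'$.

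Conversely, suppose that \eqref{eq:cond} holds for the small chips, and that $\tau$ and $\pi$ agree before position $r\le h$. The set in \eqref{eq:min} contains $\pi_r$. Any smaller chip $\pi_t$ with $t>r$ is pinned and starts on $p+t-1$, so it is not in the set. Thus $\tau_r=\pi_r$.

By symmetry, the conditions on the large chips are equivalent to $\tau_{h+1}\cdots\tau_N=\pr$.
\end{proof}

\begin{proposition}\label{prop:char}
A configuration $C\in\mathcal S(c)$ topples to $\pi$ if and only if $p>0$, $\pi$ is admissible, and \eqref{eq:cond} holds.
\end{proposition}

\begin{proof}
If $p=0$, every complete run is a prelude. By \eqref{eq:support}, its last toppling occurs at a site with three chips. Selecting a different pair changes the outcome. So assume $p>0$.

Suppose that $C$ topples to $\pi$. By Lemma~\ref{lem:one}, $\pl$ permutes $[h]$ and \eqref{eq:cond} holds at the end of every prelude. By Lemma~\ref{lem:hold}, each chip is unmoved in some prelude, so \eqref{eq:cond} holds for $C$.

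If $\pl$ is not increasing, it contains a pinned chip, which starts on a site $x>s$. We have $f(x)=0$. Otherwise we could stop a prelude just before $x$ topples and finish it keeping another chip on $x$. As $d(x)=1$, the result would violate \eqref{eq:cond}. Now, whenever $y>s$, $c(y)\ge1$ and $f(y)=0$, equation \eqref{eq:laplace} forces $f(y-1)=f(y+1)=0$. Starting from $x$, we find that $f$ vanishes at all initially occupied sites greater than $s$ and at their neighbors. No chip can cross a site that never topples, so $f$ vanishes on all sites $\ge s$. Hence $c(y)=d(y)$ for $y>s$. Together with the symmetric statement, this shows that $\pi$ is admissible.

Conversely, let $\pi$ be admissible and let $C$ satisfy \eqref{eq:cond}. If there is a pinned small chip, then $c=d$ to the right of $s$. By \eqref{eq:laplace}, $f$ is then affine, and hence zero, on the sites $\ge s$. With the symmetric statement, this shows that no pinned chip moves in a prelude.

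The bounds for free chips are preserved as in \cite[Section 2]{KL}. If a free small chip $\pi_r$ moves right from $x$, its partner is a lesser free chip $\pi_t$, and so $t<r$. Then $x+1\le s+t\le s+r-1$. Large chips are symmetric. Thus \eqref{eq:cond} holds after every prelude, and Lemmas~\ref{lem:prelude} and~\ref{lem:one} finish the proof.
\end{proof}

The obstruction $p=0$ corresponds to the congruence with the Weyl vector discussed in \cite[Section 1]{GHMP}. We can now carry out the enumeration.

\begin{proof}[Proof of Theorems~\ref{thm:count} and~\ref{thm:resultant}]
By Proposition~\ref{prop:char}, we may assume that $p>0$ and that $\pi$ is admissible. Introduce $N$ slots, with slot $t$ on site $x_t$. Each configuration arises from $c!$ bijections between chips and slots, so we count the bijections satisfying \eqref{eq:cond}. Call slot $t$ \emph{left} if $t\le\ell$ and \emph{right} otherwise.

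First let $\pi$ be the identity. A left slot $t$ accepts all small chips and the least $x_t-L$ large chips. A right slot $t$ accepts all large chips and the greatest $L+N-x_t$ small chips. Apply Theorem~\ref{thm:GJW} to the sets of large chips accepted by the slots $1,\dots,\ell$. Its polynomial is $F$. For the sets of small chips accepted by the slots $N,N-1,\dots,\ell+1$, the polynomial is $G$.

If exactly $m$ left slots receive small chips, then exactly $m'=p-\ell+m$ right slots receive large chips. There are $\Delta^mF(0)/m!$ ways to place large chips in all but $m$ left slots. Independently, there are $\Delta^{m'}G(0)/m'!$ ways to place small chips in all but $m'$ right slots. This leaves $m$ small and $m'$ large chips, which fill the remaining left and right slots in $m!\,m'!$ ways. Summing over $m$ gives $\langle F,G\rangle_{p-\ell}$.

For general $\pi$, the pinned chips have prescribed slots, and we delete both. Suppose that $j<p$. Then $c=d$ to the left of $s$, so $x_t=L+t$ for $t<p$, and these slots contribute $(z+1)^{p-1}$ to $F$. Slot $t<p$ is deleted exactly when $\pi_{h+t}$ is pinned. The $j-1$ survivors among these slots accept $1,2,\dots,j-1$ free large chips, and contribute $(z+1)^{j-1}$. For a left slot on $s$, both its index and the number of large chips it accepts drop by $p-j$, so its factor is unchanged. Thus $F$ is replaced by $F/(z+1)^{p-j}$. By symmetry, $G$ is replaced by $G/(z+1)^{h-i}$. Equally many large chips and left slots were deleted, so $m'-m$ is still $p-\ell$.
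\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
Here $L=-1$, $s=q+q'$ and $p=s+1$. The shapes $c$ and $d$ agree to the right of $s$ and differ at $0$, which identifies the admissible permutations. Taking $\ell=p$ gives $G=(z+1)^h$ and
\[
F=(z+2)^q(z+1)^{q'-q+1}z^q=\bigl((z+1)^2-1\bigr)^q(z+1)^{q'-q+1}.
\]
Expand $F$ in powers of $z+1$ and apply Theorem~\ref{thm:resultant}.
\end{proof}

\section{Weakly toppleable configurations}\label{sec:weak}

\subsection{Two extra chips}
Fix an initial shape and the sequence of sites of a complete run with $T$ topplings. Just before the $t$th toppling, the chips on the toppling site occupy an interval $I_t$ of positions in any reading. This interval does not depend on the labels.

\begin{lemma}\label{lem:fixed}
A configuration with reading $\sigma$ can be sorted using this sequence of sites if and only if $\sigma\le\dec_{I_1}\cdots\dec_{I_T}(12\cdots N)$.
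\end{lemma}

\begin{proof}
Use induction on $T$, the case $T=0$ being clear. If the first toppling selects $\alpha<\beta$, we get a reading of the new configuration by permuting the letters in $I_1$ so that $\alpha$ comes first and $\beta$ last. Necessity follows from Lemma~\ref{lem:bruhat}(2). If we select the least and greatest chips on the site, then $\inc_{I_1}\sigma$ is such a reading. Sufficiency follows from Lemma~\ref{lem:bruhat}(3).
\end{proof}

Write $c_{n,q}=\one_{[1,n]}+\delta_q+\delta_{n+1-q}$ for $0\le q\le(n+1)/2$.

\begin{proof}[Proof of Theorem~\ref{thm:peel}]
First let $r=0$, so that $c=c_{n,q}$ and $q'=n+1-q$. A \emph{round} is a run that topples each site of $[q,q']$ once and no other site. It turns $c_{n,q}$ into $c_{n,q-1}$. In a round, a site strictly between $q$ and $q'$ can topple only after one of its neighbors. So, up to rearrangement, the rounds have the site sequences
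\[
q,q+1,\dots,z-1,\qquad q',q'-1,\dots,z+1,\qquad z,
\]
where $z\in[q,q']$ is arbitrary. The interval of positions belonging to site $x$ is $[x,x+1]$ if $x<z$, is $[x+1,x+2]$ if $x>z$, and is $[z,z+2]$ if $x=z$. Performing $q$ successive rounds gives a complete run. By Proposition~\ref{prop:abelian}, every complete run therefore topples exactly the sites in $[1,n]$.

We claim that every complete run can be rearranged into $q$ rounds. For $0\le x\le n$, let $\eta(x)$ be $x+1$ minus the number of chips on sites $\le x$. This is the usual sand pile encoding of chip-firing on a line~\cite{GK}. Initially $\eta$ equals $1$, $0$ and $-1$ on $[0,q-1]$, $[q,q'-1]$ and $[q',n]$ respectively. A toppling at $x$ requires $\eta(x-1)>\eta(x)$. It lowers the former by one and raises the latter by one. Thus $|\eta|\le1$ at all times.

If $g(x)$ counts the topplings so far at $x$, then $\eta(x)$ has changed by $g(x)-g(x+1)$. Hence
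\[
g(q-1)\le g(q),\qquad g(q'+1)\le g(q'),\qquad |g(x)-g(x+1)|\le1\quad(q\le x<q').
\]
So any toppling that precedes the first toppling at $x\in[q,q']$, at a site adjacent to $x$, is itself the first toppling at a site of $[q,q']$. These first topplings can therefore be moved to the front, where they form a round. The claim follows by induction on $q$.

Now compute the word in Lemma~\ref{lem:fixed}, treating the last round first. The round starting from $c_{n,t}$ acts on the positions $[t,N+1-t]$. Suppose that the letters there are increasing. Its operators reverse the three letters in $[z,z+2]$, then carry the largest of the three to position $t$ and the smallest to position $N+1-t$. The letters in between remain increasing, and any three consecutive letters can be chosen. Doing this for $t=1,\dots,q$ produces exactly the words of $q$-peelings.

Finally let $r>0$, so that $r=h$. The preludes of $c$ are the complete runs of its first $N-r$ chips, which have shape $c_{q+q'-1,q}$. By Lemma~\ref{lem:prelude}, it suffices to consider a prelude followed by the $r$ sweeps in the proof of Lemma~\ref{lem:one}. The operators of these sweeps turn the identity into $(r+1)\cdots N\,1\cdots r$. Those of the prelude then act on the first $N-r$ letters as above.
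\end{proof}

\subsection{Encoding satisfiability}
An \emph{alternating formula} has variables $X_1,\dots,X_{2V}$ and clauses of the two types
\[
\neg X_i\vee X_j\vee\neg X_l,\qquad X_i\vee\neg X_j\vee X_l\qquad(i<j<l).
\]
Variables of odd index are \emph{proper} and receive truth values. Variables of even index are \emph{blank}, and both literals of a blank variable count as false.

\begin{lemma}\label{lem:sat}
Satisfiability of alternating formulas is NP-hard.
\end{lemma}

\begin{proof}
We reduce from 3-SAT~\cite{Karp}. For each clause $\lambda_1\vee\lambda_2\vee\lambda_3$, introduce new variables $Y_1,Y_2,Y_3$, in this order. Replace the clause by
\[
Y_1\vee\neg Y_2\vee Y_3,\qquad \neg Y_1\vee\lambda_1,\qquad Y_2\vee\lambda_2,\qquad\neg Y_3\vee\lambda_3.
\]
This preserves satisfiability. Insert a blank variable after every variable. A clause with two literals is made alternating by adding a blank literal, between them if their signs agree and after them otherwise.
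\end{proof}

Fix an alternating formula with $Q\ge1$ clauses. Put
\[
q=V+18Q,\qquad N=10q(2V+1),\qquad o_i=10qi,\qquad Z_i=[o_i-4q,o_i+4q].
\]
The \emph{zones} $Z_1,\dots,Z_{2V}$ are disjoint subsets of $[N]$. We define numbers $A_t,B_t$ for the \emph{times} $t=1,\dots,q$. For $t\le V$, let
\[
A_t=o_{2t-1}+2q,\qquad B_t=o_{2t-1}-2q.
\]
Divide the other times into $Q$ consecutive \emph{windows} of length $18$, one for each clause. When $X_i$ occurs in the clause under consideration, let $u_i$ be six times the number of earlier clauses containing $X_i$, and write
\[
\alpha_i^r=o_i-u_i-r,\qquad\beta_i^r=o_i+u_i+r\qquad(1\le r\le6).
\]
In the window of this clause, the $A_t$ are the eighteen numbers $\alpha$ and the $B_t$ are the eighteen numbers $\beta$. The following numbers are used at the first seven times.
\[
\begin{array}{c|c|c}
\text{clause}&A_t&B_t\\\hline
\neg X_i\vee X_j\vee\neg X_l&\{\alpha_i^6,\ \alpha_j^5,\dots,\alpha_j^1,\ \alpha_l^6\}&\{\beta_i^1,\dots,\beta_i^6,\ \beta_j^6\}\\[3pt]
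X_i\vee\neg X_j\vee X_l&\{\alpha_j^6,\ \alpha_l^6,\dots,\alpha_l^1\}&\{\beta_i^6,\ \beta_j^1,\dots,\beta_j^5,\ \beta_l^6\}
\end{array}
\]
Within the first seven times, and within the last eleven, arrange the $A_t$ in decreasing order and the $B_t$ in increasing order. The two rows of the table are mirror images.

Let $m_i<q$ be six times the number of clauses containing $X_i$. List in increasing order the elements of $[N]$ other than the $2q$ distinct numbers $A_t,B_t$. For each proper variable $X_i$, exchange the adjacent entries $o_i$ and $o_i+m_i+1$. Call the result $\mu$, and define
\begin{equation}\label{eq:sigma}
\sigma=B_1\cdots B_q\ \mu\ A_q\cdots A_1.
\end{equation}

\begin{lemma}\label{lem:LRM}
The word $w$ of a $q$-peeling of $[N]$ satisfies $\sigma\le w$ if and only if the following conditions hold.
\begin{itemize}
\item[(L)] $\{B_1,\dots,B_t\}\preceq\{b_1,\dots,b_t\}$ for all $t\le q$.
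\item[(R)] $\{a_1,\dots,a_t\}\preceq\{A_1,\dots,A_t\}$ for all $t\le q$.
\item[(M)] For every proper $X_i$ and every $y\in[o_i,o_i+m_i]$,
\[
\#\{t:b_t>y\}>\#\{t:B_t>y\}\quad\text{or}\quad\#\{t:a_t\le y\}>\#\{t:A_t\le y\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Conditions (L) and (R) are the Bruhat inequalities at the positions $\le q$ and $\ge N-q$. Let $\tau$ be obtained from $\sigma$ by sorting $\mu$. Both $H_\tau$ and $H_w$ attain the lower bound in \eqref{eq:interp} with $t_0=q$ and $t_1=N-q$. So (L) and (R) imply $\tau\le w$.

Now $H_\sigma(t,y)=H_\tau(t,y)$, except when $\tau_t=o_i$ and $y\in[o_i,o_i+m_i]$ for a proper $X_i$. At these points $H_\sigma$ is larger by one, and the two terms of the maximum in \eqref{eq:interp} are equal for $\tau$. The remaining requirement is therefore that $H_w(t,y)>H_\tau(t,y)$ for $t=q$ or for $t=N-q$. This is (M).
\end{proof}

The idea is that all but one of the pairs in a proper zone must enclose its center. The side on which the remaining pair lies is the truth value of the variable.

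\begin{proposition}\label{prop:reduction}
The formula is satisfiable if and only if $\sigma\le w$ for the word $w$ of some $q$-peeling of $[N]$.
\end{proposition}

\begin{proof}
Suppose that we have a satisfying assignment. At time $t\le V$, with $i=2t-1$, use the pair $(o_i+2q,o_i+2q+2)$ if $X_i$ is true and $(o_i-2q-2,o_i-2q)$ if it is false. In each window, use the eighteen pairs $(\alpha^r,\beta^r)$, those of each variable in the order $r=1,\dots,6$. Any interleaving of the three variables gives a peeling, since the only unused number inside such a pair is the center of its zone.

The first $V$ pairs ensure (M). Conditions (L) and (R) hold for $t\le V$ and at the end of each window. By Lemma~\ref{lem:bruhat}(1), it remains to ensure them at the seventh time of each window. Consider a clause $\neg X_i\vee X_j\vee\neg X_l$; the other type is its mirror image. Choose a true literal, and take the first seven pairs as follows.
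\[
\begin{array}{c|c|c}
\text{true literal}&\text{the }a_t\text{, sorted}&\text{the }b_t\text{, sorted}\\\hline
\neg X_i&\underline{\alpha_i^1},\ \alpha_j^6,\dots,\alpha_j^1&\beta_i^1,\ \beta_j^1,\dots,\beta_j^6\\[4pt]
X_j&\alpha_i^6,\dots,\alpha_i^1,\ \alpha_j^1&\beta_i^1,\dots,\beta_i^6,\ \underline{\beta_j^1}\\[4pt]
\neg X_l&\alpha_i^6,\dots,\alpha_i^1,\ \underline{\alpha_l^1}&\beta_i^1,\dots,\beta_i^6,\ \beta_l^1
\end{array}
\]
Match these lists term by term with the sorted lists of the seven $A_t$ and $B_t$. Match the entries of earlier windows with their equals, and those at times $t\le V$ by time. The required inequalities $a\le A$ and $B\le b$ fail only at the underlined entry.

We repair this using the time $t\le V$ that belongs to the variable of the true literal. In the second row, $\beta_j^6\le b_t$ and $B_t\le\beta_j^1$, so two partners can be exchanged. In the first row, $a_t\le\alpha_i^6$ and $\alpha_i^1\le A_t$, and the third row is the same with $l$ in place of $i$. Thus $\sigma\le w$.

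Conversely, take a peeling satisfying (L), (R) and (M). We proceed in three steps.

\emph{Step 1: locating the pairs.} Every pair has $b-a\le2q$, since at most $2(q-1)+1$ integers lie strictly inside it. Let $t$ be $V$ or the end of a window, and consider only times up to $t$. Each zone contains equally many $A$'s and $B$'s. So the $r$th smallest $A$ and the $r$th smallest $B$ lie in the same interval $[o_i-2q,o_i+2q]$. The $r$th smallest $b$ exceeds the $r$th smallest $a$ by at most $2q$. By (L) and (R), it lies in $[o_i-2q,o_i+4q]$, and its pair lies in $Z_i$.

Thus every pair lies in a zone. In the first $V$ times, each proper zone receives one pair. In each window, the three zones of its clause receive six pairs each.

\emph{Step 2: the assignment.} Call a pair in $Z_i$ \emph{low} if $b\le o_i$ and \emph{high} if $a>o_i$. Exactly $m_i$ of the $B$'s in $Z_i$ exceed $o_i$, and exactly $m_i$ of the $A$'s in $Z_i$ are at most $o_i$. Apply (L) and (R) at time $q$, counting the entries on each side of $o_i$. A blank zone has $m_i$ pairs, so none is low or high. A proper zone has $m_i+1$ pairs, and by (M) it cannot have both a low and a high pair.

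Declare a proper $X_i$ true if $Z_i$ has a high pair, and false otherwise. Then, for proper and blank variables alike, $Z_i$ has no high pair when the literal $X_i$ is false, and no low pair when the literal $\neg X_i$ is false.

If $Z_i$ has no high pair, each of its pairs uses at most one number above $o_i$. For its $r$th pair $(a,b)$ in order of time, all but at most one of the integers strictly between $o_i$ and $b$ were used earlier. Hence $b\le o_i+r+1$. In the same way, if $Z_i$ has no low pair, its $r$th pair has $a\ge o_i-r-1$. Before a window involving $X_i$, the zone $Z_i$ has received at most $u_i+1$ pairs. We conclude:
\begin{itemize}
\item[$(*)$] As long as $Z_i$ has received at most three pairs in this window, all its pairs have $b<\beta_i^6$ if the literal $X_i$ is false, and $a>\alpha_i^6$ if the literal $\neg X_i$ is false.
\end{itemize}

\emph{Step 3: the clauses.} Suppose that all literals of $\neg X_i\vee X_j\vee\neg X_l$ are false. Let $n_i,n_j,n_l$ count the first seven pairs of its window by zone, so that $n_i+n_j+n_l=7$. At the seventh time, we apply (R) to the entries $\le\alpha_i^6$ and to the entries $\le\alpha_l^6$, and (L) to the entries $\ge\beta_j^6$. In each count, the times before the window contribute equally to both sides. Indeed, they contribute nothing within the zone of the threshold, by $(*)$ and the definition of the $A$'s and $B$'s, and the other zones are balanced by Step~1.

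The first count shows that one of the seven pairs has $a\le\alpha_i^6$. By $(*)$ we get $n_i\ge4$, and so $n_j,n_l\le3$. The second count shows that all seven pairs have $a\le\alpha_l^6$. By $(*)$ we get $n_l=0$. The third count shows that one of the seven pairs has $b\ge\beta_j^6$. Since $n_l=0$, this pair lies in $Z_j$, contradicting $(*)$.

The mirror argument applies to clauses of the other type. So the assignment satisfies the formula.
\end{proof}

\subsection{The middle site and further chips}
We use a simple observation about peelings. If a number $o$ is not used up to some time, and every later pair has $a<o<b$, then each later pair consists of the nearest unused numbers on the two sides of $o$. We say that these pairs are \emph{nested around} $o$.

\begin{proof}[Proof of Theorem~\ref{thm:hard} for $k=2$]
We first check membership in NP, for every $k$. Translate a solid shape so that $L=0$. The final shape lies in $[0,N]$ by Lemma~\ref{lem:prelude} and the sweeps in Lemma~\ref{lem:one}, so the chips never leave this interval. Each toppling raises $\sum_iC(i)^2$ by two. A sorting run is therefore a certificate with at most $N^3$ topplings.

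For hardness, take $\sigma$ from \eqref{eq:sigma}, and let $m=N-2q$. Allowing labels in $[-m,N]$, put
\[
\sigma'=B_1\cdots B_q\ \mu\ 0\,(-m)\cdots(-1)\ A_q\cdots A_1.
\]
This word has $2(q+m)+1$ letters. Let $C$ be the configuration with reading $\sigma'$ and shape $c_{2(q+m)-1,\,q+m}$. Both of its extra chips lie on the middle site, and it can be constructed in polynomial time.

Any $q$-peeling of $[N]$, with word $w$, extends to a $(q+m)$-peeling of $[-m,N]$ by $m$ pairs nested around $0$. The new word $w'$ is obtained by inserting $0\,(-m)\cdots(-1)$ before the last $q$ letters of $w$. By the definition of the Bruhat order, $\sigma'\le w'$ if and only if $\sigma\le w$.

Conversely, every $(q+m)$-peeling whose word is at least $\sigma'$ is such an extension. Its first $q$ pairs satisfy (L) and (R), so they lie in $[N]$ by Step~1 above. Comparing the first $q+m$ letters shows that all $b_t$ are positive. Comparing the last $q+m$ letters shows that at least $m$ of the $a_t$ are negative. So the last $m$ pairs are nested around $0$.

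By Theorem~\ref{thm:peel} and Proposition~\ref{prop:reduction}, $C$ is weakly toppleable exactly when the formula is satisfiable. Lemma~\ref{lem:sat} completes the proof.
\end{proof}

Call a solid shape \emph{flush} if its final shape is solid and extends exactly one site farther to the right. The shapes $c_{n,q}$ with $q\ge1$ are flush. The remaining cases of Theorem~\ref{thm:hard} follow by applying the next lemma $k-2$ times.

\begin{lemma}
From a configuration $C'$ of flush shape with $M$ chips, one can construct in polynomial time a configuration $C$ of flush shape with $3M+2$ chips and one more extra chip, such that $C$ is weakly toppleable if and only if $C'$ is.
\end{lemma}

\begin{proof}
Translate the shape $c'$ of $C'$ so that its final shape is $\one_{[1,M]}$. Then the last occupied site of $c'$ is $M-1$, and runs from $c'$ topple only sites less than $M$. Let
\[
c=c'+\one_{[M,3M]}+\delta_{2M+1}.
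\]
A complete run of $c'$ turns $c$ into $c_{3M,M}$. So $c$ is flush, and it has one more extra chip than $c'$. Put $o=2M+2$. To define $C$, add $o$ to the labels of $C'$, and call these $M$ chips \emph{heavy}. Let the other chips have the reading
\[
\theta=1\,2\cdots(o-M-1)\ o\ (o-M)\cdots(o-1).
\]
The $M$-peeling nested around $o$ has the word $w=(o+1)\cdots(o+M)\,\theta$. If $C'$ can be sorted, then $C$ can reach a configuration of shape $c_{3M,M}$ with reading $w$. This is weakly toppleable by Theorem~\ref{thm:peel}.

Conversely, take a run $R$ that sorts $C$. We first show that $R$ can be rearranged to begin with a complete run of $C'$. By Proposition~\ref{prop:abelian} and the description of rounds, each of the sites $M$ and $M+1$ topples $M$ times. All $M$ heavy chips must cross both sites. So each of these topplings sends a heavy chip right, and no heavy chip comes back to either site from the right. In particular, $M+1$ has at no time toppled more often than $M$.

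Form a new sequence of sites by keeping the topplings of $R$ at sites $\le M$ and inserting $M+1,M+2,\dots,2M+1-t$ directly after the $t$th toppling at $M$. This is the site sequence of a complete run from the solid shape $\hat c=c'+\one_{[M,2M]}$. Indeed, the $t$th inserted block returns a chip to $M$ and leaves one chip on each site of $[M+1,2M+1]$ except $2M+1-t$. Site $M$ thus receives its chips from the right no later than in $R$, and the final shape on the sites $\le M$ is the same as in $R$.

The core of $\hat c$ is $\one_{[1,2M]}+\delta_M$, and its preludes are the complete runs of $c'$. Let $f$ count their topplings, and call the first $f(x)$ topplings at each site $x$ \emph{early}. By Lemma~\ref{lem:prelude}, in the new run every toppling that precedes an early toppling at an adjacent site is itself early. This statement involves only sites $\le M$, so it holds for $R$ too. Hence the early topplings of $R$ can be moved to the front, where they form a complete run of $C'$.

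Let $\tau$ be the outcome of this run. The configuration of shape $c_{3M,M}$ with reading $(o+\tau_1)\cdots(o+\tau_M)\,\theta$ is weakly toppleable. By Theorem~\ref{thm:peel}, this reading is at most the word of some $M$-peeling. Comparing the first $M$ letters and the last $M$ letters gives $a_t<o<b_t$ for all $t$. So the peeling is nested around $o$, and its word is $w$. It follows that $\tau\le12\cdots M$, and $C'$ is weakly toppleable.
\end{proof}

\end{document}
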